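# Graph series of type A and quantum modular forms of higher depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the modular behavior of the graph series of all paths. The series of type $A_k$ is a mixed holomorphic quantum modular form of depth exactly $\lfloor (k+1)/5\rfloor$. Hence the range $k\le 8$ treated by Bringmann, Jennings-Shaffer, and Milas is precisely the range of depth at most one. The proof rests on a nonlinear modular transformation law for the generating function of these series. We also prove the asymptotic conjecture of the same authors, with explicit constants.

## 1. Introduction and statement of results

Graph series are $q$-hypergeometric sums which occur as Hilbert series of arc algebras and as characters of principal subspaces. They resemble Nahm sums, but their quadratic forms are not positive definite, and their modular properties are hard to see from the definition. The path with $k$ nodes gives
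$$
H_{A_k}(q):=\sum_{\boldsymbol n\in\mathbb N_0^k}\frac{q^{n_1n_2+\dots+n_{k-1}n_k+n_1+\dots+n_k}}{(q)_{n_1}\cdots(q)_{n_k}},
$$
where $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ with $\tau\in\mathbb H$, $E:=(q)_\infty$, and $\eta:=q^{1/24}E$.

Jennings-Shaffer and Milas [JM] evaluated these series for $k\le6$. In particular,
$$
qE^2H_{A_4}=D:=\sum_{n\ge1}\frac{q^n}{1-q^n},\qquad qE^3H_{A_5}=G:=\sum_{n\ge0}\big((q)_n-E\big).
$$
Bringmann, Jennings-Shaffer, and Milas [BJM, Theorem 1.1] then proved
$$
H_{A_7}=\frac{ED+G+E-1}{q(1-q)E^4},\qquad H_{A_8}=\frac{3D-2G+E-1}{q^2E^4}.\tag{1.1}
$$
Since $D$ and $G$ have known quantum modular properties [BC, Za1], this settles $k\le8$. Milas [Mi] has since evaluated several infinite families of graph series, which do not include the longer paths.

We settle all $k$. The answer involves *higher depth*: the obstruction to modularity of a form of depth $r$ is a combination of forms of smaller depth, with coefficients that are holomorphic in a cut plane. Subsection 2.1 has the definitions.

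**Theorem 1.1.** *Let $k\ge1$ and $j:=\lfloor (k+1)/5\rfloor$.*

1. *The series $H_{A_k}$ is a mixed holomorphic quantum modular form of depth exactly $j$.*
2. *If $k\in\{5j-1,5j\}$, then $q^jE^{2j}H_{A_k}$ is a holomorphic quantum modular form of weight $j$ and depth $j$ for $\mathrm{SL}_2(\mathbb Z)$, with trivial multiplier.*

So no $H_{A_k}$ with $k\ge9$ has a formula that is, like (1.1), linear in forms of depth at most one. The first new case is the following form of weight two and depth two:
$$
q^2E^4H_{A_9}=D^2+\sum_{n\ge1}\frac{q^n\big(1-(q)_n\big)^2}{(1-q^n)^2(q)_n}.\tag{1.2}
$$

Theorem 1.1 comes from one transformation law for all $k$. Write $H_k:=H_{A_k}$, and set $H_0=H_{-1}:=1$ and $H_{-2}:=0$. For a formal variable $w$, define
$$
h_i(w;\tau):=\sum_{j\ge0}(qE^2w)^jH_{5j+i}\quad(i\ge-2),\qquad \mathcal D:=h_{-1},\quad \mathcal G:=h_0 .
$$
For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$ and $c\ne0$, let $\mathcal O_\gamma$ be the ring of holomorphic functions on the cut plane $\mathbb C_\gamma:=\{\tau\in\mathbb C: c\tau+d\notin(-\infty,0]\}$.

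**Theorem 1.2.** *For every such $\gamma$ there are pairs of polynomials $\Phi_n\in\mathcal O_\gamma[E^{\pm1}][X,Y]^2$ with*
$$
\begin{pmatrix}\mathcal D\\ \mathcal G\end{pmatrix}\!\left(\frac w{c\tau+d};\gamma\tau\right)=\begin{pmatrix}\mathcal D\\ \mathcal G\end{pmatrix}\!(w;\tau)+\sum_{n\ge1}w^n\,\Phi_n\big(\mathcal D(w;\tau),\mathcal G(w;\tau)\big).
$$
*Moreover, for certain $\alpha_1,\alpha_2,\alpha_3\in\mathcal O_\gamma$,*
$$
\Phi_1=\begin{pmatrix}\alpha_1X^2Y\\ \alpha_2XY^2+\alpha_3E^{-1}X^4\end{pmatrix}.\tag{1.3}
$$

The proof constructs the $\Phi_n$ from iterated integrals of Faddeev's quantum dilogarithm.

Our last result concerns $q\to1$. Let $\gamma_0$ denote Euler's constant.

**Theorem 1.3.** *For $q=e^{-t}$ and $t\to0^+$ we have*
$$
E^nH_{A_{2n-1}}=1+O(t)\quad(n\ge1),\qquad E^nH_{A_{2n}}=(n-1)\frac{\gamma_0-\log t}{t}+O(\log^2t)\quad(n\ge2).
$$

Together with $EH_{A_2}=1/(1-q)$, this proves [BJM, Conjecture 3.2]. The coefficient of $\log t$ is printed there as positive, a sign that the cases $k\le 8$ already rule out.

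We use two ideas from the literature. The passage from an integrable kernel to a matrix function satisfying a difference equation is due to Its, Izergin, Korepin, and Slavnov [IIKS] and, in the discrete setting, to Borodin [Bo]. The comparison of fundamental matrices at $\tau$ and $-1/\tau$ follows Garoufalidis and Wheeler [GW], who expect matrix-valued modularity for all proper $q$-hypergeometric modules. In our system the coefficients are themselves the unknown series. This makes the law nonlinear and lets us read off weights and depths.

Section 2 collects definitions and lemmas. Theorem 1.2 is proved in Section 3, Theorem 1.1 in Section 4, and Theorem 1.3 in Section 5. Section 6 lists some questions.

## 2. Preliminaries

### 2.1. Modularity results

The following definition combines Zagier's holomorphic quantum modular forms [Za2] with the notion of depth of Bringmann, Kaszian, and Milas [BKM].

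**Definition.** Only the zero function has negative depth. Let $r\ge0$, let $\Gamma\le\mathrm{SL}_2(\mathbb Z)$ have finite index, and let $\chi$ be a multiplier whose values are roots of unity. A holomorphic function $F$ on $\mathbb H$ is a *holomorphic quantum modular form* of weight $\kappa\in\frac12\mathbb Z$ and *depth at most $r$* if, for $\gamma\in\Gamma$, the function
$$
F(\tau)-\chi(\gamma)^{-1}(c\tau+d)^{-\kappa}F(\gamma\tau)
$$
vanishes when $(c,d)=(0,1)$, and is a finite $\mathcal O_\gamma$-linear combination of forms of depth at most $r-1$ when $c\neq 0$. The latter may have any weights, groups, and multipliers.

A *mixed* form of depth at most $r$ is a finite linear combination of forms of depth at most $r$, with coefficients $q^aR(q)$, where $a\in\mathbb Q$ and $R\in\mathbb C(q)$. Its *depth* is the least such $r$.

Thus the forms of depth zero are the modular forms, with no growth condition. By induction, a product of forms of depths $r$ and $r'$ has depth at most $r+r'$.

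We need two asymptotic expansions. Let $t:=-2\pi i\tau$ and $\chi_{12}:=\left(\frac{12}{\cdot}\right)$. By [Za1, Theorem 2],
$$
q^{1/24}G=-\tfrac12\sum_{n\ge1}n\chi_{12}(n)q^{n^2/24}+\eta\left(\tfrac12-D\right).
$$
Taking Mellin transforms (compare [Za1, Theorem 3]) gives, as $t\to0$ with $|\arg t|\le\pi/4$,
$$
D\sim\frac{\gamma_0-\log t}{t}+\sum_{n\ge0}\zeta(-n)^2\frac{(-t)^n}{n!},\qquad q^{1/24}G\sim-\frac12\sum_{n\ge0}L(-2n-1,\chi_{12})\frac{(-t/24)^n}{n!}.\tag{2.1}
$$
The second series diverges, because the functional equation gives $|L(-2n-1,\chi_{12})|\asymp(2n+1)!\,(6/\pi)^{2n}$.

Put $b:=\sqrt\tau$ with $\operatorname{Re}b>0$, $\beta:=(b+b^{-1})/2$, and $\tilde q:=e(-1/\tau)$. Faddeev's quantum dilogarithm $\phi(v):=\Phi_b(iv)$ is given for $\tau\in\mathbb H$ by
$$
\phi(v)=\frac{(-q^{1/2}e(bv);q)_\infty}{(-\tilde q^{1/2}e(v/b);\tilde q)_\infty}.
$$
We recall its properties from [Fa] and [AK, Appendix A]. For $|\operatorname{Re}v|<\operatorname{Re}\beta$ it extends to all $b$ with $\operatorname{Re}b>0$, that is, to $\tau\in\mathbb C\setminus(-\infty,0]$, by
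$$
\log\phi(v)=\int_{\mathbb R+i\varepsilon}\frac{e^{2vx}\,dx}{4x\sinh(bx)\sinh(x/b)}\qquad(\varepsilon>0\text{ small}).
$$
It satisfies
$$
\phi(v-\tfrac b2)=(1+e(bv))\,\phi(v+\tfrac b2),\qquad \phi(v)\phi(-v)=\phi(0)^2e^{-\pi iv^2}.
$$
Consequently, locally uniformly in $b$ and $\operatorname{Re}v$,
$$
\phi(v)=1+O(e^{-2\varepsilon\operatorname{Im}v})\quad(\operatorname{Im}v\to+\infty),\qquad |\phi(v)|\asymp e^{2\pi\operatorname{Re}v\operatorname{Im}v}\quad(\operatorname{Im}v\to-\infty).\tag{2.2}
$$

Call a function $g(v,b)$ *admissible of width $a$* if, locally in the half-plane $\operatorname{Re}b>0$, there is a $\delta>0$ such that $g$ is holomorphic in $(v,b)$ for $|\operatorname{Re}v|<a\operatorname{Re}b+\delta$ and satisfies there, uniformly,
$$
g=O(e^{\delta\operatorname{Im}v})\quad(\operatorname{Im}v\to-\infty),\qquad g=p_g(v)+O(e^{-\delta\operatorname{Im}v})\quad(\operatorname{Im}v\to+\infty).
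$$
Here $p_g$ is a polynomial whose coefficients are holomorphic for $\operatorname{Re}b>0$. Sums and products of admissible functions are admissible. By (2.2), the functions
$$
\frac1{1+e(bv)},\qquad\phi(v+\tfrac b2),\qquad\phi(v-\tfrac b2)^{-1}\tag{2.3}
$$
are admissible of width $0$.

**Lemma 2.1.** *If $g$ is admissible of width $0$, then*
$$
Jg(v):=\frac1b\int_{-i\infty}^{i\infty}\frac{g(x)\,dx}{1+e((v-x)/b)}
$$
*continues to an admissible function of width $\frac12$, and $Jg(v+\frac b2)-Jg(v-\frac b2)=g(v)$.*

*Proof.* The kernel is bounded as $\operatorname{Im}x\to-\infty$ and decays exponentially as $\operatorname{Im}x\to+\infty$. So the integral is holomorphic for $|\operatorname{Re}v|<\frac12\operatorname{Re}b$. Moving the contour slightly to the right or left continues it across the two boundary lines. At $v\pm\frac b2$ the kernel becomes $1/(1-e((v-x)/b))$, which has residue $b/(2\pi i)$ at $x=v$. This gives the difference equation.

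For small $\delta>0$, the bounds $g=O(e^{\delta\operatorname{Im}x})$ and $g-p_g=O(e^{-\delta\operatorname{Im}x})$ hold along the whole contour. The first gives $Jg=O(e^{\delta\operatorname{Im}v})$.

The derivative $(Jg)'$ is the convolution of $g$ with a kernel that decays exponentially at both ends. Convolving $p_g$ gives a polynomial, and convolving $g-p_g$ gives $O(e^{-\delta\operatorname{Im}v})$. Integration yields the required expansion of $Jg$. Its coefficients are holomorphic in $b$, since all estimates are locally uniform. ∎

### 2.2. $q$-series results

For $f$ holomorphic in the disc $\mathbb D:=\{|y|<|q|^{-1}\}$, define
$$
Tf(y):=\sum_{n\ge0}\frac{(qy)^n}{(q)_n}f(q^n),\qquad f_k:=T^k1.
$$
Euler's identity $\sum_n x^n/(q)_n=1/(x)_\infty$ gives
$$
f_1=\frac1{(qy)_\infty},\qquad f_2=\frac1{E(1-qy)},\qquad f_3=\frac{f_1-1}{qEy},\qquad f_4=\frac{f_1-E^{-1}}{qE(y-1)}.\tag{2.4}
$$
In particular $f_1(q^n)=(q)_n/E$. Splitting $A_9$ at its middle node gives $H_9=\sum_n q^nf_4(q^n)^2/(q)_n$, which is (1.2).

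Clearly $f_k(1)=H_k$ and $f_k(0)=H_{k-1}$. Since $f(q^n)=f(0)+O(|q|^n)$, the function $Tf-f(0)f_1$ is holomorphic for $|y|<|q|^{-2}$. Hence $f_k/f_1\to H_{k-2}$ as $y\to q^{-1}$. The series $F_i:=\sum_{j\ge0}(qE^2w)^jf_{5j+i}$, for $i\ge0$, therefore satisfy
$$
F_i(1)=h_i,\qquad F_i(0)=h_{i-1},\qquad (F_i/f_1)(q^{-1})=h_{i-2}.\tag{2.5}
$$
All analytic statements about power series in $w$ are meant coefficientwise.

**Lemma 2.2.** *The operator $\mathcal K:=qE^2T^5$ is given by*
$$
\mathcal Kf(y)=\sum_{n\ge0}\frac{q^n}{y-q^n}\left(\frac{f_1(y)}{f_1(q^n)}-1\right)f(q^n).
$$

*Proof.* Write $T^5f$ as a sum over $n_1,\dots,n_5$. By [BJM, Lemma 4.1], which is a case of the $q$-binomial theorem,
$$
\sum_{n_2,n_3\ge0}\frac{q^{n_2n_3+(n_1+1)n_2+(n_4+1)n_3}}{(q)_{n_2}(q)_{n_3}}=\frac{(q)_{n_1}(q)_{n_4}}{E\,(q)_{n_1+n_4+1}}.
$$
With $n=n_5$, grouping terms according to $n_1+n_4$ gives
$$
\sum_{n_1,n_4\ge0}\frac{(qy)^{n_1}q^{(n+1)n_4}}{(q)_{n_1+n_4+1}}=\frac{f_1(y)-f_1(q^n)}{q(y-q^n)}.
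$$
Now use $(q)_n=Ef_1(q^n)$. ∎

**Lemma 2.3.** *We have $h_{-2}=qE^2wh_3$ and*
$$
h_1=\frac{\mathcal D^2+wE\mathcal G^3}{E(1+w\mathcal D\mathcal G)},\qquad h_2=\frac{\mathcal D\mathcal G-h_{-2}h_1}{(1-q)E},\qquad h_3=\frac{\mathcal D^3-E\mathcal G^2}{qE^2(1+w\mathcal D\mathcal G)}.
$$

*Proof.* By definition $h_i=H_i+qE^2wh_{i+5}$, which contains the first claim. Lemma 2.2 gives
$$
y\,\mathcal Kf-\mathcal K(yf)=E\,(Tf)(1)\,f_1-E\,(T^2f)(1).
$$
Since $F_i=(1-w\mathcal K)^{-1}f_i$, it follows that
$$
yF_i=(1-w\mathcal K)^{-1}(yf_i)+wE\,(h_{i+1}F_1-h_{i+2}F_0).
$$
Inserting $qyf_2=f_2-E^{-1}$ and $qEyf_3=f_1-1$ from (2.4), we obtain
$$
E(1-qy)F_2=h_{-1}F_0-h_{-2}F_1,\qquad qEyF_3=h_{-1}F_1-h_0F_0 .
$$
The first equation at $y=1$ is the formula for $h_2$. The first at $y=0$ and the second at $y=1$ read
$$
Eh_1=\mathcal D^2-qE^2w\mathcal Gh_3,\qquad qEh_3=\mathcal Dh_1-\mathcal G^2 .
$$
Solving this linear system gives $h_1$ and $h_3$. ∎

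**Remark.** The coefficients of $w$ in $h_2$ and $h_3$ recover (1.1).

## 3. A $q$-difference system and the proof of Theorem 1.2

Let $\boldsymbol F:=(F_0,F_1)^T$. Define the $2\times2$ matrices
$$
R(y):=\boldsymbol F(y)\left(-1,\ f_1(y)^{-1}\right),\qquad U(y):=I+w\sum_{n\ge0}\frac{q^nR(q^n)}{y-q^n},\qquad M:=U\operatorname{diag}(1,f_1).
$$
The matrix $U$ is holomorphic outside $\{0\}\cup q^{\mathbb N_0}$, and $U=I+O(1/y)$ at infinity. By Lemma 2.2, $M\binom11=\boldsymbol F$.

To remove the poles of $M$ in $\mathbb D$, we put
$$
N:=\binom11(-1,\ 1),\qquad Z(y):=\sum_{n\ge0}\frac{q^n}{y-q^n}+\sum_{n<0}\frac y{y-q^n},\qquad M_0:=M(I-wZN).
$$
Note that $N^2=0$, $N\binom11=0$, and $Z(qy)=Z(y)-1$.

**Proposition 3.1.** *The matrix $M_0$ is holomorphic and invertible in $\mathbb D$, and $\det U=1$. Moreover, $M(qy)=B(y)M(y)$, where*
$$
B(y)=\begin{pmatrix}1&0\\0&1-qy\end{pmatrix}-w\binom{h_{-1}}{h_0}(-h_0,\ h_{-1})+\frac{wqy}{qy-1}\binom{h_0}{h_1}(-h_{-1},\ h_{-2}).
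$$

*Proof.* Since $MN=R\operatorname{diag}(1,f_1)$, we have
$$
M_0\operatorname{diag}(1,f_1)^{-1}=I-w\sum_{n\ge0}q^n\frac{R(y)-R(q^n)}{y-q^n}-wR(y)\sum_{n<0}\frac y{y-q^n}.
$$
This is holomorphic in $\mathbb D$, and its determinant is $\det U$. Hence $\det U$ is entire and tends to $1$ at infinity. So $\det U=1$ and $\det M_0=f_1$.

For $B(y):=M(qy)M(y)^{-1}$ we now have two expressions:
$$
B(y)=M_0(qy)(I-wN)M_0(y)^{-1}=U(qy)\operatorname{diag}(1,1-qy)\,U(y)^{-1}.
$$
The first is holomorphic in $\mathbb D$. The second is holomorphic for $|y|>1$, except for a simple pole at $q^{-1}$, and equals $\operatorname{diag}(1,1-qy)+O(1)$ at infinity. It therefore suffices to find $B(0)$ and the polar part.

From $M\binom11=M_0\binom11=\boldsymbol F$ and $\det M=\det M_0=f_1$, we get
$$
(-1,1)M^{-1}=(-1,1)M_0^{-1}=(-F_1,F_0)/f_1 .
$$
By (2.5), this gives $B(0)=I-w\boldsymbol F(0)(-h_0,h_{-1})$. At $y=q^{-1}$ the matrix $M(y)^{-1}$ is regular, and $M(qy)$ has polar part $w\boldsymbol F(1)(-1,1)/(qy-1)$. So the polar part of $B$ is $w\boldsymbol F(1)(-h_{-1},h_{-2})/(qy-1)$, as claimed. ∎

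Next we compare $\tau$ with $-1/\tau$. Fix $\tau\in\mathbb H$ and set
$$
y:=-q^{-1/2}e(bv),\qquad\tilde y:=-\tilde q^{-1/2}e(v/b).
$$
A tilde denotes the substitution $(y,w,q)\mapsto(\tilde y,w/\tau,\tilde q)$, so that $\phi=\tilde f_1/f_1$. Define
$$
\Omega(v):=\operatorname{diag}(1,\phi(v))\,M\tilde M^{-1}.
$$

**Proposition 3.2.** *The matrix $\Omega$ is holomorphic for $|\operatorname{Re}v|<\operatorname{Re}\beta$. Uniformly for $|\operatorname{Re}v|\le\frac12\operatorname{Re}b$, the following hold.*

1. *As $\operatorname{Im}v\to-\infty$, we have $\Omega\to I$.*
2. *As $\operatorname{Im}v\to+\infty$, we have $\Omega=O(|v|)$ and $\Omega\tilde{\boldsymbol F}(0)\to\boldsymbol F(0)$.*

*With $\rho:=e(bv)/(1+e(bv))$, we also have*
$$
\Omega(v+\tfrac b2)=\big(I+wV(v)\big)\,\Omega(v-\tfrac b2),\tag{3.1}
$$
*where*
$$
V:=\begin{pmatrix}(1-\rho)h_{-1}h_0&\phi(v-\frac b2)^{-1}\left(\rho h_{-2}h_0-h_{-1}^2\right)\\[2pt] \phi(v+\frac b2)\left(h_0^2-\rho h_{-1}h_1\right)&(1-\rho)\left(\rho h_{-2}h_1-h_{-1}h_0\right)\end{pmatrix}.
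$$

*Proof.* Singularities can occur only at the points
$$
v=(m+\tfrac12)b-(m'+\tfrac12)b^{-1}\qquad(m,m'\in\mathbb Z),
$$
where $y=q^m$ and $\tilde y=\tilde q^{m'}$. At these points $Z$ and $\tilde Z/\tau$ both have simple poles with residue $1/(2\pi ib)$. Thus $L(v):=Z-\tilde Z/\tau$ is entire. It changes by constants under $v\mapsto v+b^{\pm1}$, so it is an affine function of $v$. We have
$$
\Omega=\operatorname{diag}(1,\phi)\,M_0\,(I+wLN)\,\tilde M_0^{-1},\tag{3.2}
$$
$$
\Omega=\operatorname{diag}(1,\phi)\,U\operatorname{diag}(1,\phi)^{-1}\,\tilde U^{-1}.\tag{3.3}
$$
In the strip $|\operatorname{Re}v|<\operatorname{Re}\beta$ the functions $\phi^{\pm1}$ are holomorphic, and $m+\frac12$ and $m'+\frac12$ have the same sign. If both are positive, then $\Omega$ is regular by (3.2). If both are negative, then it is regular by (3.3).

As $\operatorname{Im}v\to-\infty$, (2.2) gives $\phi^{\pm1}=O(|y|^{1/2})$ for $|\operatorname{Re}v|\le\frac12\operatorname{Re}b$. So (3.3) implies (1).

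As $\operatorname{Im}v\to+\infty$, the quantities $y$, $\tilde y$, and $\phi-1$ decay exponentially. Since $\tilde M_0(0)^{-1}\tilde{\boldsymbol F}(0)=\binom11$ is killed by $N$, (3.2) implies (2).

Finally, $v\mapsto v+b$ fixes $\tilde y$ and sends $y$ to $qy$. Hence
$$
\Omega(v+\tfrac b2)\,\Omega(v-\tfrac b2)^{-1}=\operatorname{diag}\big(1,\phi(v+\tfrac b2)\big)\,B\big(-q^{-1}e(bv)\big)\operatorname{diag}\big(1,\phi(v-\tfrac b2)\big)^{-1}.
$$
By Proposition 3.1 this equals $I+wV$. ∎

*Proof of Theorem 1.2.* We begin with $\gamma=S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Regard $h_{-2},h_{-1},h_0,h_1$ for the moment as indeterminates. The entries of $V$ are quadratic forms in them. The coefficients of these forms are polynomials without constant term in the functions (2.3), so they are admissible of width $0$. By Lemma 2.1 we may define
$$
\Omega_0:=I,\qquad\Omega_{n+1}:=J\big(V(v)\,\Omega_n(v-\tfrac b2)\big).
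$$
For $n\ge1$, the entries of $\Omega_n$ are polynomials in the $h_i$ whose coefficients are admissible of width $\frac12$. Therefore the entries of
$$
W_n:=p_{\Omega_n}(0)
$$
are polynomials in the $h_i$ with coefficients in $\mathcal O_S$.

Now let $\tau\in\mathbb H$ and substitute the actual series $h_i$. We claim that $\Omega=\sum_{n\ge0}w^n\Omega_n$. Both sides satisfy (3.1), so the lowest nonzero $w$-coefficient of their difference would be $b$-periodic. It would thus be a holomorphic function of $e(v/b)\in\mathbb C^\times$. By Proposition 3.2, this function grows at most like a power of the logarithm at $0$ and tends to $0$ at $\infty$. Hence it vanishes, which proves the claim.

Put $W:=I+\sum_{n\ge1}w^nW_n$. Comparing polynomial parts in Proposition 3.2 (2) gives
$$
\tilde{\boldsymbol F}(0)=W^{-1}\boldsymbol F(0),\qquad\text{where }\boldsymbol F(0)=(\mathcal D,\mathcal G)^T .
$$
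By Lemma 2.3, $h_{-2}$ and $h_1$ are power series in $w$ whose coefficients are polynomials in $\mathcal D,\mathcal G,E^{\pm1}$. Inserting these and expanding $W^{-1}$ yields the $\Phi_n$.

In particular, $\Phi_1$ equals $-W_1\binom XY$ evaluated at $(h_{-2},h_{-1},h_0,h_1)=(0,X,Y,X^2/E)$. This is (1.3) with
$$
\alpha_1=\frac1b\int\left(\phi(v-\tfrac b2)^{-1}-1+\rho\right)dv,\quad \alpha_2=\frac1b\int\left(1-\rho-\phi(v+\tfrac b2)\right)dv,\quad \alpha_3=\frac1b\int\rho\,\phi(v+\tfrac b2)\,dv,
$$
where the integrals run from $-i\infty$ to $i\infty$.

For $c>0$ we use induction on $c$; compare [GW, Theorem 1.2]. Choose $\gamma'=\left(\begin{smallmatrix}c&d\\c'&d'\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ with $0\le c'<c$. Then $\gamma\tau\equiv-1/\gamma'\tau\pmod{\mathbb Z}$. If $c'=0$, then $\gamma'$ is a translation and we are done.

Otherwise, $c(c'\tau+d')=c'(c\tau+d)+1$ shows that $\mathbb C_\gamma\subset\mathbb C_{\gamma'}$ and $\gamma'\mathbb C_\gamma\subset\mathbb C_S$. Moreover, $E(\gamma'\tau)/E(\tau)$ is a unit of $\mathcal O_{\gamma'}$, by the modularity of $\eta$. Composing the laws for $\gamma'$ and $S$ therefore gives the law for $\gamma$. The first-order terms add, so the shape (1.3) persists.

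For $c<0$, apply $F(\tau)\mapsto\overline{F(-\bar\tau)}$. This fixes $q$-series with real coefficients and replaces $(c,d)$ by $(-c,d)$. ∎

## 4. Depth and the proof of Theorem 1.1

### 4.1. The upper bound

Write $\mathcal D=\sum_j\mathcal D_jw^j$ and $\mathcal G=\sum_j\mathcal G_jw^j$, and take the coefficient of $w^j$ in Theorem 1.2. The weight $j$ obstructions of $\mathcal D_j$ and $\mathcal G_j$ are $\mathcal O_\gamma$-linear combinations of products
$$
\eta^a\prod\mathcal D_{i}\prod\mathcal G_{i'}\qquad(a\in\mathbb Z)
$$
whose indices sum to at most $j-1$. By induction, $\mathcal D_j$ and $\mathcal G_j$ have weight $j$, trivial multiplier, and depth at most $j$. By Lemma 2.3, $H_{5j+i}$ is then a mixed form of depth at most $j$ for $-1\le i\le3$.

### 4.2. The lower bound

We detect depth with a single parabolic element. Let $\nu$ be a positive multiple of $24$, and put
$$
\sigma F(\tau):=F\left(\frac\tau{\nu\tau+1}\right),\qquad\Delta:=\sigma-1 .
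$$
These operators act on germs of meromorphic functions on the half-discs $\{\tau\in\mathbb H:|\tau|<\varepsilon\}$. Let $K$ be the subfield of convergent Laurent series in $\tau^{1/2}$. The function $\hat\eta:=\tau^{1/2}\eta(\tau)$ is a constant multiple of $\eta(-1/\tau)$, so it is fixed by $\sigma$.

We have $\Delta\tau^a=-a\nu\tau^{a+1}+\cdots$ and $\Delta\log\tau=-\nu\tau+\cdots$. Comparing leading terms shows that
$$
\text{the only $\sigma$-invariant elements of }\mathbb C((\tau^{1/2}))+\mathbb C\log\tau\text{ are the constants.}\tag{4.1}
$$

Set $\mathcal Q_r:=0$ for $r<0$. For $r\ge0$, let $\mathcal Q_r$ be the $K$-span of all germs $F$ with $\Delta F\in\mathcal Q_{r-1}$. These spaces increase with $r$. They are stable under multiplication by $\hat\eta^{\pm1}$ and under the substitution $\tau\mapsto\tau/(\tau+1)$.

Let $I_r$ be the space of $\sigma$-invariants in $\mathcal Q_r/\mathcal Q_{r-1}$. Invariants that are independent over $\mathbb C$ are independent over $K$: normalize a shortest relation, apply $\Delta$, and use (4.1). Hence
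$$
\mathcal Q_r/\mathcal Q_{r-1}=K\otimes_{\mathbb C}I_r,\tag{4.2}
$$
with $\Delta$ acting on the first factor.

**Lemma 4.1.** *A mixed form of depth at most $r$ lies in $\mathcal Q_r$ once $\nu$ is sufficiently divisible.*

*Proof.* We use induction on $r$. The coefficients $q^aR(q)$ lie in $K$, so it suffices to treat a form $F$ of weight $\kappa$. Its group contains some $\gamma=\left(\begin{smallmatrix}1&0\\\nu_0&1\end{smallmatrix}\right)$ with $\nu_0>0$. Since $0\in\mathbb C_\gamma$, we have $\mathcal O_\gamma\subset K$.

For sufficiently divisible $\nu$, the substitution $\tau\mapsto\gamma\tau$ therefore multiplies $\tau^\kappa F$ by a root of unity modulo $\mathcal Q_{r-1}$. If the order of this root divides $\nu/\nu_0$, then $\Delta(\tau^\kappa F)\in\mathcal Q_{r-1}$. ∎

For $P\in\mathbb C[\hat\eta^{\pm1}][X,Y]$, let $P_j$ be $\tau^j$ times the coefficient of $w^j$ in $P(\mathcal D,\mathcal G)$. Apply Theorem 1.2 to $\left(\begin{smallmatrix}1&0\\\nu&1\end{smallmatrix}\right)$, with $\tau w$ in place of $w$. Put $a_i:=\tau\alpha_i\in K$ and
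$$
\partial_1:=X^2Y\partial_X,\qquad\partial_2:=XY^2\partial_Y,\qquad\partial_3:=\hat\eta^{-1}X^4\partial_Y .
$$
By Taylor's formula, $\Delta P_j$ equals $\sum_i a_i(\partial_iP)_{j-1}$ plus a $K$-linear combination of terms $P'_{j'}$ with $j'\le j-2$. It follows inductively that $P_j\in\mathcal Q_j$, that its class lies in $I_j$, and that
$$
\Delta P_j\equiv\sum_{i=1}^3a_i\,(\partial_iP)_{j-1}\pmod{\mathcal Q_{j-2}}.\tag{4.3}
$$

**Lemma 4.2.** *The classes of $a_1$ and $a_3$ in $K/\Delta K$ are linearly independent over $\mathbb C$.*

*Proof.* For $j=1$ and $P\in\{X,\hat\eta Y\}$, equation (4.3) reads
$$
\Delta(\tau D)=a_1,\qquad\Delta\big(\tau^{3/2}q^{1/24}G\big)=a_3+a_2\hat\eta .
$$
Suppose that $c_1a_1+c_3a_3=\Delta g$ with $g\in K$. Then $\Delta$ sends
$$
c_1\tau D+c_3\tau^{3/2}q^{1/24}G-g
$$
to $c_3a_2\hat\eta$, which is exponentially small as $\tau\to0$ along the imaginary axis. The asymptotic expansion of this function, given by (2.1), is thus $\sigma$-invariant. By (4.1) it is constant. The logarithm in (2.1) forces $c_1=0$. The divergence of the second series in (2.1) then forces $c_3=0$. ∎

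**Proposition 4.3.** *If $P=X^mY^n$ with $m+n>0$, then $P_j\notin\mathcal Q_{j-1}$ for all $j\ge0$.*

*Proof.* Let $\ell:K\to\mathbb C$ be a linear functional that vanishes on $\Delta K$, and set $\partial_\ell:=\sum_i\ell(a_i)\partial_i$. For any polynomial $P$ and any $j\ge1$ we claim that
$$
P_j\in\mathcal Q_{j-1}\quad\Longrightarrow\quad(\partial_\ell P)_{j-1}\in\mathcal Q_{j-2}.\tag{4.4}
$$
Indeed, under this hypothesis the class of $\Delta P_j$ lies in $\Delta K\otimes I_{j-1}$, by (4.2). Applying $\ell\otimes\mathrm{id}$ to (4.3) gives the claim.

By Lemma 4.2, the derivations $\partial_\ell$ include
$$
\partial=X^2Y\partial_X+\mu XY^2\partial_Y,\qquad\partial'=\big(\hat\eta^{-1}X^4+\mu'XY^2\big)\partial_Y
$$
for some $\mu,\mu'\in\mathbb C$. A polynomial killed by both is independent of $X$ and $Y$, and every polynomial in their images is divisible by $X$. So some word of length $j$ in $\partial$ and $\partial'$ sends $P=X^mY^n$ to a polynomial $P^*\neq0$.

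Each step multiplies monomials by constant multiples of $XY$ or of $\hat\eta^{-1}X^4Y^{-1}$. Distinct monomials of $P^*$ therefore carry distinct powers of $\hat\eta$. Thus $P^*_0=P^*(1,1)$ is a nonzero Laurent polynomial in the nonconstant function $\hat\eta$. But if $P_j\in\mathcal Q_{j-1}$, then (4.4) gives $P_0^*\in\mathcal Q_{-1}=0$, a contradiction. ∎

*Proof of Theorem 1.1.* By Subsection 4.1 and Lemma 4.1, it remains to show that $H_{5j+i}\notin\mathcal Q_{j-1}$ for $-1\le i\le3$ and every $\nu$.

Write $E=u\hat\eta$ with $u:=\tau^{-1/2}q^{-1/24}\in K$. We work modulo $\mathcal Q_{j-1}$ and disregard factors in $K^\times\hat\eta^{\mathbb Z}$. By Lemma 2.3, the five series are then
$$
X_j,\qquad Y_j,\qquad(X^2)_j,\qquad(XY)_j,\qquad(X^3)_j-u\,(\hat\eta Y^2)_j .
$$
By Proposition 4.3 these are nonzero in $K\otimes I_j$. For the last one we also use that $1$ and $u$ are linearly independent over $\mathbb C$. ∎

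## 5. Asymptotics and the proof of Theorem 1.3

In this section $q=e^{-t}$ and $\lambda:=\log(1/t)$. Implied constants depend only on $n$.

*Proof of Theorem 1.3.* For $A_{2n-1}$, we sum over the odd-numbered variables by Euler's identity. With $a_0=a_n:=0$ this gives
$$
E^nH_{2n-1}=\sum_{a_1,\dots,a_{n-1}\ge0}q^{a_1+\dots+a_{n-1}}\frac{\prod_{i=1}^n(q)_{a_{i-1}+a_i}}{\prod_{i=1}^{n-1}(q)_{a_i}}.
$$
The term $\boldsymbol a=0$ equals $1$. For any other term, let $a_s=m$ be the largest entry. Pair the $i$th denominator with the $i$th numerator if $i<s$, and with the $(i+1)$st numerator if $i\ge s$. Each quotient is at most $1$, so the term is at most $q^m(q)_m$. As $(q)_m\ll t^{\min(m,n+2)}$, these terms contribute
$$
\ll\sum_{m\ge1}m^nq^m(q)_m\ll t .
$$

For $A_{2n}$, let $g_n(a):=E^nf_{2n}(q^a)$. Euler's identity gives
$$
g_{n+1}(a)=\sum_{m\ge0}q^m(q^{m+1})_a\,g_n(m).\tag{5.1}
$$
We prove for $n\ge2$ that, uniformly in $a\ge1$,
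$$
g_n(0)=(n-1)D+O(\lambda^2),\qquad g_n(a)=\frac{1+O(t\lambda)}{1-q^a}.\tag{5.2}
$$
By (2.1) this implies the theorem. The case $n=2$ follows from (2.4), which gives $g_2(0)=D/q$ and $g_2(a)=(1-(q)_a)/(q(1-q^a))$.

For $a\ge1$ we have the telescoping sum
$$
\sum_{m\ge m_0}q^m(q^{m+1})_{a-1}=\frac{1-(q^{m_0})_a}{1-q^a}.\tag{5.3}
$$
Using $1-q^{m+1}=(1-q^m)+q^m(1-q)$, we split
$$
\sum_{m\ge1}\frac{q^m(q^{m+1})_a}{1-q^m}=\sum_{m\ge1}q^m(q^{m+2})_{a-1}+(1-q)\sum_{m\ge1}\frac{q^{2m}(q^{m+2})_{a-1}}{1-q^m}.
$$
By (5.3), the first term is $(1+O(t))/(1-q^a)$. For $a=1$ the second term is at most $tD\ll\lambda$. For $a\ge2$ it is $O(t/(1-q^a))$, by (5.3) and the inequality $1-q^{m+2}\le3(1-q^m)$. So the left-hand side is $(1+O(t\lambda))/(1-q^a)$.

Inserting (5.2) into (5.1) now gives
$$
g_{n+1}(0)=g_n(0)+\big(1+O(t\lambda)\big)D,\qquad g_{n+1}(a)=(q)_a\,g_n(0)+\frac{1+O(t\lambda)}{1-q^a}.
$$
Since $D\ll\lambda/t$ and $(1-q^a)(q)_a\le2t^2$, this is (5.2) for $n+1$. ∎

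## 6. Conclusion and open questions

The depth of the graph series of a path increases by one with every five nodes, and a single transformation law in two variables governs the whole family. Two questions remain open.

First, the series of type $D_k$ and those of cycles are built from the same operator $T$. Do they obey similar laws, and what are their depths?

Second, [BJM] asks whether $q^aH_\Gamma$ can be modular for a simple graph $\Gamma$ with at least one edge. Theorem 1.1 excludes the paths with $k\ge4$, but our method does not decide the question for general graphs.
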